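\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.25in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{subsection}
\makeatletter
\let\c@equation\c@thm
\makeatother

\newcommand{\barsmash}{\,\overline\wedge\,}
\newcommand{\sma}{\wedge}
\newcommand{\sJ}{\mathscr J}
\newcommand{\bI}{\mathbf I}
\newcommand{\bJ}{\mathbf J}
\newcommand{\Jlv}{\mathbf J^{\mathrm{lv}}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\Cyl}{\mathrm{Cyl}}
\newcommand{\Map}{\mathrm{Map}}
\DeclareMathOperator*{\colim}{colim}

\title{Connectivity and connections for parametrized spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
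We give short proofs of the two main theorems of Malkiewich's ``A convenient category of parametrized spectra.'' The existence of the $q$-model structure comes from a connectivity estimate on total spaces. The good behavior of cofibrant and fibrant spectra under smash product and base change comes from the fact that such a spectrum has a path-lifting function which is a map of spectra.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents
\parskip 1.5ex

\section{Introduction}

A parametrized spectrum is a family of spectra over a base space $B$. To do homotopy theory with such families at the point-set level, one needs a model structure, and one needs a supply of objects on which the external smash product $\barsmash$, the pullback $f^*$ and the pushforward $f_!$ can all be used without further replacement. Malkiewich provides both in \cite{convenient}. This paper gives simpler proofs of his two theorems \cite[Thms 1.0.1 and 1.0.2]{convenient}, under both of his conventions on topological spaces.

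\begin{thm}[Theorem \ref{thm:model}]\label{thm:intro_q}
Sequential spectra over $B$ and orthogonal spectra over $B$ each admit the $q$-model structure: a proper model structure whose weak equivalences are the stable equivalences, and whose cofibrations are generated by the free spectra on all cells over $B$.
\end{thm}

The obstacle is to show that attaching a generating acyclic cofibration to an arbitrary spectrum is a stable equivalence. As recounted in \cite[\S 5.3]{convenient}, this step was missing from the early treatment in \cite{hu}. May and Sigurdsson \cite{ms} got around it by allowing fewer cells. Malkiewich settled it by first constructing cofiber sequences with a monoidal fibrant replacement $P$, and deducing left properness. A related model structure on symmetric spectra is obtained by Bousfield localization in \cite{hss}.

We observe that at spectrum level $m$, such an attachment is a $(2m-c)$-connected map of total spaces, with $c$ independent of $m$. This is because connectivity survives every pushout of a cofibration, however badly the projection and the section behave. A map this highly connected is plainly a stable equivalence. The rest of the model structure can be checked one fiber at a time. Neither $P$ nor cofiber sequences are used, and left properness becomes a formal consequence.

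For the second theorem, call an orthogonal spectrum \textbf{cofibrant} if it is freely $f$-cofibrant (Definition \ref{df:free}), and \textbf{fibrant} if it has a \emph{connection}, meaning a path-lifting function that is a map of spectra (Definition \ref{df:connection}).

\begin{thm}\label{thm:intro_conv}
Let $X$ and $Y$ be parametrized orthogonal spectra and $f\colon A \to B$ a map of base spaces.
\begin{enumerate}
\item There are level equivalences $X \leftarrow QX \to PQX$, with $PQX$ cofibrant and fibrant.
\item If $X$ is cofibrant, the natural map $X \to PX$ is a level equivalence to a cofibrant and fibrant spectrum. If $Y$ is cofibrant too, then $PX \barsmash PY \cong P(X \barsmash Y)$ naturally.
\item If $X$ and $Y$ are cofibrant, or cofibrant and fibrant, then so is $X \barsmash Y$. On cofibrant spectra, $\barsmash$ preserves stable equivalences.
\item The functor $f^*$ preserves cofibrancy, fibrancy, and stable equivalences between fibrant spectra.
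\item The functor $f_!$ preserves cofibrancy and stable equivalences between cofibrant spectra. When $f$ is a Hurewicz fibration, it preserves fibrancy.
\end{enumerate}
A cofibrant spectrum is fibrant if and only if it is level $h$-fibrant. Moreover, (1)--(5) hold with ``level $h$-fibrant'' in place of ``fibrant,'' if in the last clause of (5) the spectrum is also assumed level $h$-cofibrant.
\end{thm}

The version with ``level $h$-fibrant'' is the one proved in \cite{convenient}, including the extra hypothesis in (5); see \cite[Lem 4.3.1]{convenient}. Example \ref{ex:counter} shows that this hypothesis cannot be dropped. With connections, (5) holds without it.

The hard part of the original proof is that $X \barsmash Y$ is fibrant. It takes up \cite[\S 4.6]{convenient}, which develops semifree spectra, skeleta and latching objects in order to apply Clapp's theorem on gluing fibrations \cite{clapp}. We need none of these. One application of Str\o m's lifting theorem gives connections on $X$ and $Y$, and their smash product is a connection on $X \barsmash Y$.

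The only earlier proofs of the two theorems that we know are those in \cite{convenient} and its expanded version \cite{lowtech}. We keep their definitions, the functor $P$ from \cite{coassembly}, and the argument that $f_!$ preserves stable equivalences, but we assume none of their results. The estimate in Lemma \ref{lem:estimate} is the one behind \cite[Lem 8.6]{mmss}. Path-lifting functions go back to Hurewicz \cite{hurewicz}, and section-preserving ones are standard for ex-spaces \cite{clapp}, \cite[Ch.~8]{ms}. We claim no novelty for Lemma \ref{lem:flat}, for which compare \cite[\S 4.6]{convenient} and \cite[Lem 9.7]{mp}, or for studying $\barsmash$ through homotopy fiber spectra, which is done simplicially in \cite{bm}. What appears to be new is the use of the estimate on total spaces, and the use of connections at the level of spectra. We do not revisit the rigidity, bicategorical or equivariant results of \cite{convenient}.

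\textbf{Outline.} Section \ref{sec:spaces} lists the classical facts we use and proves two lemmas on cofibrations. Section \ref{sec:spectra} treats cofibrant spectra and connections. Section \ref{sec:stable} proves Theorem \ref{thm:intro_q}, using only \S\ref{sec:basic} and the definitions in \S\ref{sec:free}, and then completes the proof of Theorem \ref{thm:intro_conv}.

\section{Parametrized spaces}\label{sec:spaces}

\subsection{Basic definitions and lemmas}\label{sec:basic}

Base spaces are always compactly generated weak Hausdorff. Total spaces may be taken to be compactly generated \textbf{(CG)}, or to be weak Hausdorff as well \textbf{(CGWH)}. We work in (CG), and deduce the results for (CGWH) in \S\ref{sec:cgwh}.

A \textbf{retractive space} over $B$ is a space $X$ with a projection $p\colon X \to B$ and a section of $p$. We regard $B$ as a subspace of $X$ by the section, and write $X_b = p^{-1}(b)$. For a space $Z$ over $B$, put $Z_{+B} = Z \amalg B$. Pushouts, pullbacks and transfinite compositions are computed on total spaces. Weak equivalences, connectivity, Hurewicz fibrations (\textbf{$h$-fibrations}) and Serre fibrations (\textbf{$q$-fibrations}) also refer to total spaces.

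For $f\colon A \to B$, and for $X$ over $A$ and $Y$ over $B$, set
\[ f_!X = X \cup_A B, \qquad f^*Y = A \times_B Y, \qquad X \barsmash Y = (X \times Y) \cup_{X \times B \,\cup\, A \times Y} (A \times B). \]
The functor $f_!$ is left adjoint to $f^*$. All three functors preserve colimits in each variable, and there are natural isomorphisms
\begin{equation}\label{eq:bc}
f_!X \barsmash g_!Y \cong (f \times g)_!(X \barsmash Y), \qquad f^*X \barsmash g^*Y \cong (f \times g)^*(X \barsmash Y).
\end{equation}
These are point-set facts, valid for all retractive spaces; see \cite[\S 2.1 and 2.5.8]{ms}.

An \textbf{$h$-cofibration} is a closed inclusion with the homotopy extension property, and an \textbf{$f$-cofibration} is a closed inclusion with the fiberwise homotopy extension property over $B$. Both classes are closed under pushouts, transfinite compositions and retracts. We call $X$ $h$- or $f$-cofibrant according to the map $B \to X$, and $h$- or $q$-fibrant according to the map $X \to B$. We use the following classical facts; general references are \cite{tomdieck} and \cite[Chs.~4--5]{ms}.

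\begin{enumerate}
\item[(a)] \cite[Lem 4]{strom2} An inclusion $K \subseteq L$ is an $h$-cofibration iff it has a \textbf{Str\o m structure}. This is a map $u\colon L \to I = [0,1]$ with $u^{-1}(0) = K$, and a homotopy $h\colon L \times I \to L$ rel $K$, starting at the identity, with $h(x,t) \in K$ for $t > u(x)$. By continuity, $h(x,u(x)) \in K$ when $u(x)<1$. The corresponding retraction of $L \times I$ is $(h(x,t),\max(0,t-u(x)))$, so the $f$-cofibrations are those for which $h$ can be chosen over $B$.

\item[(b)] (Gluing) A weak equivalence of spans whose left legs are $h$-cofibrations gives a weak equivalence of pushouts. A pushout of an $r$-connected $h$-cofibration is $r$-connected, for $r \leq \infty$. (To get the second statement from the first, replace the cofibration by a relative CW complex with cells of dimension $>r$.)

\item[(c)] Weak equivalences are preserved by pullback along $q$-fibrations. A map of $q$-fibrations covering a weak equivalence is a weak equivalence iff it is one on all fibers. In particular, a $q$-fibration is a weak equivalence iff its fibers are weakly contractible.

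\item[(d)] (Compactness) A compact subset $C$ of a transfinite composite of $h$-cofibrations lies in some stage.\footnote{No separation axiom is needed. Otherwise, choose $\alpha_1 < \alpha_2 < \cdots$ and $x_i \in C$ lying in $X_{\alpha_i+1} \setminus X_{\alpha_i}$. The closure of $x_i$ misses $X_{\alpha_i}$, which is a zero set in $X_{\alpha_i+1}$. So the sets $\bigcup_{i \geq N} \overline{\{x_i\}}$ are closed. They decrease, meet $C$, and have empty intersection, which is impossible.} So homotopy groups commute with such composites.

\item[(e)] \cite[Thm 4]{strom1} An $h$-fibration has the right lifting property with respect to $K \times I \cup L \times 0 \to L \times I$, for every $h$-cofibration $K \to L$.
\end{enumerate}

We write $\square$ for the pushout-product formed with $\barsmash$.

\begin{lem}\label{lem:box}
Let $i\colon K \to L$ and $j\colon K' \to L'$ be $h$-cofibrations of $h$-cofibrant spaces over $A$ and $B$. Then $i \square j$ is an $h$-cofibration of $h$-cofibrant spaces, and it is $r$-connected if $i$ or $j$ is. The first conclusion also holds with $f$ in place of $h$.
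\end{lem}

\begin{proof}
By the definition of $\barsmash$, the map $i \square j$ is a pushout over $A \times B$ of the inclusion
\[ M = K \times L' \cup L \times K' \longrightarrow L \times L'. \]
Str\o m structures $(u,h)$ and $(u',h')$ for $i$ and $j$ give one for this inclusion, namely $\min(u(x),u'(y))$ and
\[ (x,y,t) \longmapsto \bigl(h(x,\min(t,u'(y))),\ h'(y,\min(t,u(x)))\bigr), \]
as in \cite[Thm 6]{strom2}. It is fiberwise if $h$ and $h'$ are. So $i \square j$ is a cofibration. Its source is cofibrant because, by special cases of what we have just shown, $K \barsmash L'$ is cofibrant and $K \barsmash K' \to L \barsmash K'$ is a cofibration.

Suppose $i$ is $r$-connected. Then so is $K \times L' \to L \times L'$. So is $K \times L' \to M$, being a pushout of $K \times K' \to L \times K'$. Hence $M \to L \times L'$ is $r$-connected, and so is $i \square j$ by (b).
\end{proof}

\subsection{The replacement functor $P$}

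Let $p_0,p_1\colon B^I \to B$ be the two endpoint maps. Following \cite{coassembly}, define
\[ PK = (p_1)_!\,p_0^*K = (K \times_B B^I) \cup_{B^I} B. \]
Its points are written $[x,\gamma]$ with $\gamma(0) = p(x)$, and the projection is $\gamma(1)$. Constant paths give a natural map $K \to PK$. For composable paths whose lengths add up to at least $1$, let $\delta * \gamma$ be their concatenation, $\delta$ first, rescaled linearly to $[0,1]$.

\begin{lem}\label{lem:P}
If $K \to L$ is an $h$-cofibration, then $p_0^*K \to p_0^*L$ is an $h$-cofibration and $PK \to PL$ is an $f$-cofibration. If $K$ is $h$-cofibrant, then $K \to PK$ is a weak equivalence.
\end{lem}

\begin{proof}
We make the construction of \cite[Thm 12]{strom2} explicit. Let $(u,h)$ be a Str\o m structure for $K \subseteq L$. On $L \times_B B^I$ take the function $(x,\gamma) \mapsto u(x)$ and the homotopy
\[ (x,\gamma,t) \longmapsto (h(x,s),\ \delta * \gamma), \qquad s = \min(t,u(x)), \quad \delta(r) = p\,h(x,s-r) \ \text{ for } 0 \leq r \leq s. \]
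This is a Str\o m structure for $p_0^*K \subseteq p_0^*L$, and it does not move $\gamma(1)$. So this inclusion is an $f$-cofibration over $B$ via $p_1$, and so is its pushout $PK \to PL$.

The map $K \to p_0^*K$ is a homotopy equivalence. If $K$ is $h$-cofibrant, then $p_0^*K \to PK$ is the pushout of the weak equivalence $p_1$ along the $h$-cofibration $B^I \to p_0^*K$. It is a weak equivalence by (b).
\end{proof}

\section{Parametrized spectra}\label{sec:spectra}

\subsection{Basic definitions and free cofibrations}\label{sec:free}

Let $\sJ$ be the indexing category for orthogonal or for sequential spectra \cite{mmss}. For $n \geq m$, the based CW complex $\sJ(m,n)$ is $O(n)_+ \sma_{O(n-m)} S^{n-m}$ in the first case and $S^{n-m}$ in the second. For $n<m$ it is a point. A \textbf{spectrum over $B$} is a sequence of retractive spaces $X_n$ with associative and unital maps $\sJ(m,n) \barsmash X_m \to X_n$. Spectra over a point are called \textbf{ordinary}. Each fiber $X_b$ is an ordinary spectrum, and the prefix ``level'' means that a condition holds for every $n$.

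The \textbf{free spectrum} functor $F_mK = \sJ(m,-) \barsmash K$ is left adjoint to $X \mapsto X_m$. The functors $f_!$, $f^*$ and $P$ are applied levelwise. They preserve colimits, and by \eqref{eq:bc} they commute with $F_m$.

For orthogonal spectra, the \textbf{external smash product} $X \barsmash Y$ is the universal recipient of maps $X_m \barsmash Y_n \to (X \barsmash Y)_{m+n}$ compatible with the direct sum $\sJ \sma \sJ \to \sJ$. It is a colimit of smash products of spaces. So it preserves colimits in each variable, it satisfies \eqref{eq:bc}, and $F_mK \barsmash F_nL \cong F_{m+n}(K \barsmash L)$; see \cite[\S 11.4]{ms}. Since $(A \times B)^I = A^I \times B^I$, we get from \eqref{eq:bc} a natural isomorphism
\begin{equation}\label{eq:Pmon}
PX \barsmash PY \cong P(X \barsmash Y).
\end{equation}

\begin{df}\label{df:free}
The \textbf{free $h$-cofibrations} are generated under pushouts, transfinite compositions and retracts by the maps $F_mK \to F_mL$, where $K \to L$ is an $h$-cofibration of $h$-cofibrant spaces. A spectrum is \textbf{freely $h$-cofibrant} if the map to it from the zero spectrum is one of these. Replacing $h$ by $f$ defines \textbf{freely $f$-cofibrant} spectra.
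\end{df}

By Lemma \ref{lem:box}, free $h$-cofibrations are level $h$-cofibrations. Any one free cofibration involves only a set of generators. So by the small object argument, a freely cofibrant spectrum is a retract of a \textbf{cell spectrum}, that is, one obtained from zero by a transfinite composition of pushouts of generators.

\begin{lem}\label{lem:cof}
The functors $\barsmash$ and $f_!$ preserve freely $h$-cofibrant spectra. The functors $\barsmash$, $f_!$ and $f^*$ preserve freely $f$-cofibrant spectra. If $X$ is freely $h$-cofibrant, then $p_0^*X$ is freely $h$-cofibrant, $PX$ is freely $f$-cofibrant, and $X \to PX$ is a level equivalence.
\end{lem}

\begin{proof}
The functors preserve colimits, so we need only check generators. For $\barsmash$, this means checking their pushout-products \cite[Lem 4.2.4]{hovey}, and $F_mi \,\square\, F_nj \cong F_{m+n}(i \square j)$ is a generator by Lemma \ref{lem:box}. The map $f_!K \to f_!L$ is a pushout over $B$ of $K \to L$. A fiberwise Str\o m structure pulls back along $f$. The remaining claims are Lemma \ref{lem:P}.
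\end{proof}

\subsection{Connections}

For a spectrum $X$ over $B$, the free path spaces $(X_n)^I$ form a spectrum $X^I$ over $B^I$, with $\sJ$ acting pointwise on paths. There is a map of spectra over $B^I$
\[ \ev\colon X^I \longrightarrow p_0^*X, \qquad \omega \longmapsto (\omega(0),\, p \circ \omega). \]
The spectrum $X$ is level $h$-fibrant exactly when each level of $\ev$ has a continuous section.

\begin{df}\label{df:connection}
A \textbf{connection} on $X$ is a map of spectra $s\colon p_0^*X \to X^I$ over $B^I$ with $\ev \circ s = \mathrm{id}$.
\end{df}

\begin{prop}\label{prop:exists}
A freely $h$-cofibrant, level $h$-fibrant spectrum $X$ has a connection.
\end{prop}

\begin{proof}
Let $K \to L$ be an $h$-cofibration over $B^I$. A lifting problem of $F_mK \to F_mL$ against $\ev$ is adjoint to a lifting problem of $K \times I \cup L \times 0 \to L \times I$ against $X_m \to B$. It has a solution by (e). Hence $\ev$ has the right lifting property with respect to all free $h$-cofibrations. Its target is freely $h$-cofibrant by Lemma \ref{lem:cof}, so it has a section.
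\end{proof}

\begin{prop}\label{prop:fib}
For every $X$, the spectrum $PX$ has a connection. If $X$ and $Y$ have connections, then so do $X \barsmash Y$ and $f^*X$, and so does $f_!X$ when $f$ is an $h$-fibration.
\end{prop}

\begin{proof}
Let $s$ and $s'$ be connections on $X$ and $Y$. Smashing paths pointwise gives maps $X_m^I \barsmash Y_n^I \to (X \barsmash Y)_{m+n}^I$ compatible with $\sJ \sma \sJ$, and so a map of spectra $\mu\colon X^I \barsmash Y^I \to (X \barsmash Y)^I$. Under \eqref{eq:bc} we have $\ev \circ \mu = \ev \barsmash \ev$. Therefore
\[ p_0^*(X \barsmash Y) \cong p_0^*X \barsmash p_0^*Y \xrightarrow{\ s \barsmash s'\ } X^I \barsmash Y^I \xrightarrow{\ \mu\ } (X \barsmash Y)^I \]
is a connection. The map $\ev$ for $f^*X$ is the pullback along $f^I$ of the map $\ev$ for $X$, so it also has a section.

For the other two cases, let $\ell\colon A \times_B B^I \to A^I$ be a path-lifting function for $f$. Given $\beta \in B^I$ and $t \in I$, define the lifts by
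\begin{align*}
([x],\beta,t) &\longmapsto \bigl[\, s(x,\ell(p(x),\beta))(t) \,\bigr] && \text{for } f_!X, \\
([x,\gamma],\beta,t) &\longmapsto \bigl[\, x,\ \gamma * \beta|_{[0,t]} \,\bigr] && \text{for } PX.
\end{align*}
Each formula starts at the given point and covers $\beta$. When $x$ lies in the section, it returns $\beta(t)$ in the section. Since $p_0^*$ preserves the pushouts defining $f_!X_n$ and $PX_n$, the formulas are well defined and continuous. They commute with the action of $\sJ$ on $x$, because $s$ does and because that action leaves $p(x)$ unchanged.
\end{proof}

The same arguments apply to one retractive space at a time. If $X_n$ is $h$-cofibrant and $h$-fibrant, then Lemma \ref{lem:P} and (e) give it a section-preserving path-lifting function, and the formula above gives one for $f_!X_n$. So when $f$ is an $h$-fibration, $f_!$ takes level $h$-cofibrant, level $h$-fibrant spectra to level $h$-fibrant spectra. Cofibrancy is needed here.

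\begin{ex}\label{ex:counter}
Let $E = [0,1] \cup \{-1/k : k \geq 1\}$, and let $K = I \times E$, a trivial bundle over $I$, with section $t \mapsto (t,t)$. Let $f\colon I \amalg I \to I$ be the fold map. Take $X_0 = K \amalg K$ and let the higher levels of $X$ be zero, so that $X$ is level $h$-fibrant. In $f_!X_0 = K \cup_I K$, the lift of the identity path of $I$ starting at $(0,-1/k)$ must end at $(1,-1/k)$ in the same copy of $K$. A continuous lifting function would then carry the common point $(0,0)$ to the point $(1,0)$ of each copy. These two points are distinct, so $f_!X_0$ is not $h$-fibrant.
\end{ex}

\section{Stable equivalences}\label{sec:stable}

In \S\ref{sec:groups} and \S\ref{sec:model}, spectra may be sequential or orthogonal.

\subsection{Stable homotopy groups}\label{sec:groups}

Let $\lambda_{i,j}\colon F_{i+j}S^j \to F_iS^0$ be the map of ordinary spectra adjoint to the standard inclusion $S^j \to \sJ(i,i+j)$. Let $k_{i,j}\colon F_{i+j}S^j \to \Cyl_{i,j}$ be the inclusion into its mapping cylinder. Define
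\begin{equation}\label{eq:gens}
\begin{aligned}
\bI &= \{\, F_i(S^{n-1}_{+B} \to D^n_{+B}) \,\}, \\
\Jlv &= \{\, F_i(D^n_{+B} \to (D^n \times I)_{+B}) \,\}, \\
\bJ &= \Jlv \cup \{\, k_{i,j} \,\square\, (S^{n-1}_{+B} \to D^n_{+B}) \,\}.
\end{aligned}
\end{equation}
Here $i,j,n \geq 0$, the discs and cylinders carry arbitrary maps to $B$, and the last pushout-product is formed levelwise.

The map $k_{i,j}$ is a relative cell complex between finite cell spectra, and a product of discs is a disc. So every map in $\bI$ or $\bJ$ is a relative $\bI$-cell complex between finite $\bI$-cell complexes. In particular these maps are level $h$-cofibrations. By (d), their domains are small relative to $\bI$-cell complexes, and the small object argument applies.

By adjunction, the $\Jlv$-injective maps are the level $q$-fibrations, and the $\bI$-injective maps are the level $q$-fibrations that are level equivalences. Relative $\Jlv$-cell complexes are level equivalences by Lemma \ref{lem:box}, (b) and (d). Thus every map factors as a level equivalence followed by a level $q$-fibration. We also get natural level equivalences
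\[ QX \longrightarrow X \longrightarrow RX, \]
with $QX$ an $\bI$-cell complex and $RX$ level $q$-fibrant.

\begin{df}[cf. {\cite[12.3.4]{ms}}]
Put $\pi_{n,b}(X) = \pi_n((RX)_b)$. A \textbf{stable equivalence} is a map inducing isomorphisms on $\pi_{n,b}$ for all $n \in \mathbb Z$ and $b \in B$.
\end{df}

By (c), level equivalences are stable equivalences, and $\pi_{n,b}(X) \cong \pi_n(X_b)$ when $X$ is level $q$-fibrant. The section splits the long exact sequence of the fibration $(RX)_m \to B$. So for every $X$ there is a natural isomorphism
\begin{equation}\label{eq:total}
\pi_{n,b}(X) \cong \colim_m \ \ker\bigl(\pi_{n+m}(X_m,b) \to \pi_{n+m}(B,b)\bigr),
\end{equation}
with transition maps taken from $RX$. In particular, by (d), $\pi_{n,b}$ commutes with transfinite compositions of level $h$-cofibrations.

For a map $g\colon X \to Y$, let $F_b(g)$ be the ordinary spectrum with levels $g_m^{-1}(b)$. It is the strict fiber of $g_b\colon X_b \to Y_b$.

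\begin{lem}\label{lem:fiber}
A level $q$-fibration $g$ is a stable equivalence iff $\pi_*F_b(g) = 0$ for all $b$.
\end{lem}

\begin{proof}
Factor $X \to Y \to RY$ as a level equivalence $X \to X'$ followed by a level $q$-fibration $g'\colon X' \to RY$. By (c), $F_b(g) \to F_b(g')$ is a level equivalence. So we may assume $X$ and $Y$ are level $q$-fibrant. Now use the long exact sequence of the level fibration $X_b \to Y_b$.
\end{proof}

\subsection{The stable model structure}\label{sec:model}

We start with two standard facts about ordinary spectra.

\begin{lem}[cf. {\cite[Lem 8.6]{mmss}}]\label{lem:estimate}
At each level $m > i+j$, the map $k_{i,j}$ is $(2m-2i-j-1)$-connected.
\end{lem}

\begin{proof}
It suffices to treat $\lambda_{i,j}$, which at level $m$ is $\sJ(i+j,m) \sma S^j \to \sJ(i,m)$. For sequential spectra this is a homeomorphism. For orthogonal spectra, $\sJ(i,m)$ is the Thom space of a bundle of rank $m-i$ over the Stiefel manifold $O(m)/O(m-i)$. This manifold has a cell structure with one vertex and no other cells below dimension $m-i$ \cite[\S 3.D]{hatcher}. So $\sJ(i,m)$ is obtained from $S^{m-i}$ by attaching cells of dimension at least $2m-2i$. Likewise $\sJ(i+j,m) \sma S^j$ is obtained from $S^{m-i}$ by attaching cells of dimension at least $2m-2i-j$. The map restricts to a homeomorphism of these bottom spheres, which gives the estimate.
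\end{proof}

\begin{lem}[cf. {\cite[9.5, 9.8]{mmss}}]\label{lem:ordinary}
Let $g\colon X \to Y$ be a $\bJ$-injective map of ordinary spectra, with fiber $F$. If $\pi_*F = 0$, then $g$ is a level equivalence.
\end{lem}

\begin{proof}
The map $g$ is a level $q$-fibration. Lifting against the maps built from $k_{m,1}$ says that
\[ \Map(\Cyl_{m,1},X) \longrightarrow \Omega X_{m+1} \times_{\Omega Y_{m+1}} \Map(\Cyl_{m,1},Y) \]
is an acyclic $q$-fibration. The cylinder deformation retracts to $F_mS^0$, so $X_m \to \Omega X_{m+1} \times_{\Omega Y_{m+1}} Y_m$ is a weak equivalence. The same reasoning applied to $F \to *$ shows that $F$ is an $\Omega$-spectrum, so its levels are weakly contractible. Thus $\Omega g_{m+1}$ is an acyclic $q$-fibration, and $g_m$ is a weak equivalence.
\end{proof}

The next proposition is the step that was the obstacle to the $q$-model structure.

\begin{prop}\label{prop:key}
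Every relative $\bJ$-cell complex is a stable equivalence.
\end{prop}

\begin{proof}
Since $\pi_{n,b}$ commutes with the transfinite compositions involved, it suffices to treat a pushout $X \to Y$ of one map in $\bJ$. For $\Jlv$ this is a level equivalence. Otherwise, Lemmas \ref{lem:estimate} and \ref{lem:box} show that for large $m$, the map $X_m \to Y_m$ is a pushout of a $(2m-c)$-connected $h$-cofibration, where $c = 2i+j+1$. It is therefore $(2m-c)$-connected, by (b). For fixed $n$, it induces an isomorphism on $\pi_{n+m}$ for all large $m$. Now apply \eqref{eq:total}.
\end{proof}

\begin{thm}\label{thm:model}
The stable equivalences are the weak equivalences of a proper model structure on spectra over $B$, with generating cofibrations $\bI$ and generating acyclic cofibrations $\bJ$.
\end{thm}

\begin{proof}
Let $W$ be the class of stable equivalences. It is closed under retracts and 2-out-of-3, and the domains of $\bI$ and $\bJ$ are small. By the recognition theorem \cite[Thm 2.1.19]{hovey}, the model structure exists provided that
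\[ \bJ\text{-cell} \subseteq W \cap \bI\text{-cof} \qquad \text{and} \qquad \bI\text{-inj} = W \cap \bJ\text{-inj}. \]
The first condition follows from Proposition \ref{prop:key} and $\bJ \subseteq \bI\text{-cell}$. An $\bI$-injective map is a level equivalence, and is $\bJ$-injective because $\bJ \subseteq \bI\text{-cell}$.

Conversely, let $g$ be a $\bJ$-injective stable equivalence. It is a level $q$-fibration, so $\pi_*F_b(g) = 0$ by Lemma \ref{lem:fiber}. Pushforward along $\{b\} \to B$ carries the set $\bJ$ for a point into the set $\bJ$ for $B$. By adjunction $g_b$ is $\bJ$-injective, so it is a level equivalence by Lemma \ref{lem:ordinary}. Every fiber of $g_m$ is a fiber of some acyclic $q$-fibration $(g_b)_m$, and so is weakly contractible. By (c), $g$ is $\bI$-injective.

For left properness, factor a stable equivalence as a cofibration followed by an $\bI$-injective map. The first factor is an acyclic cofibration, so all its pushouts are stable equivalences. The second is a level equivalence, so by (b) its pushout along any level $h$-cofibration is a level equivalence.

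For right properness, factor a stable equivalence as a level equivalence followed by a level $q$-fibration $g$. Any pullback of $g$ has the same fibers $F_b(g)$, so it is a stable equivalence by Lemma \ref{lem:fiber}. By (c), the pullback of the first factor along any level $q$-fibration is a level equivalence.
\end{proof}

\subsection{Derived base change and smash product}

From now on spectra are orthogonal. The functor $P$ will reduce the remaining question about $\barsmash$ to ordinary spectra, where we need the following lemma.

\begin{lem}\label{lem:flat}
Let $X$ be a freely $h$-cofibrant ordinary spectrum, and $g\colon Y \to Y'$ a level equivalence of level $h$-cofibrant ordinary spectra. Then $X \sma g$ is a level equivalence.
\end{lem}

\begin{proof}
View orthogonal spectra as modules over the sphere in sequences of $O(n)$-spaces. Then $F_nK$ is the free module on $O(n)_+ \sma K$ placed in degree $n$. So $(F_nK \sma Y)_m$ is a point for $m<n$, and otherwise
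\[ (F_nK \sma Y)_m \cong T(K \sma Y_{m-n}), \qquad T(Z) = O(m)_+ \sma_{O(m-n)} Z. \]
The group $O(m)$ is a principal $O(m-n)$-bundle over a finite CW complex. Hence $T(Z)$ is built, naturally in $Z$, by finitely many pushouts of maps $S^{d-1}_+ \sma Z \to D^d_+ \sma Z$. By Lemma \ref{lem:box} and (b), on well-based spaces $T$ preserves $h$-cofibrations and weak equivalences, both understood non-equivariantly. So does smashing with a well-based space.

It follows that for each generator $F_nK \to F_nL$, smashing it with $Y$ or $Y'$ gives a level $h$-cofibration, while $F_nK \sma g$ and $F_nL \sma g$ are level equivalences. Induction on cells, using (b) and (d), proves the lemma for cell spectra $X$. The general case follows by taking retracts.
\end{proof}

\begin{prop}\label{prop:derived}
Stable equivalences are preserved by $f^*$ on level $q$-fibrant spectra, by $f_!$ on level $h$-cofibrant spectra, and by $\barsmash$ on freely $h$-cofibrant spectra.
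\end{prop}

\begin{proof}
For level $q$-fibrant $X$ we have $\pi_{n,a}(f^*X) \cong \pi_n(X_{f(a)})$, which proves the first claim.

The functor $f_!$ carries $\bI$ into $\bI$ and $\bJ$ into $\bJ$, so it is left Quillen. By Ken Brown's lemma \cite[Lem 1.1.12]{hovey}, $f_!Q$ preserves stable equivalences. If $X$ is level $h$-cofibrant, then $f_!QX \to f_!X$ is a level equivalence by (b). This proves the second claim.

Let $X$ and $Y$ be freely $h$-cofibrant. By Lemma \ref{lem:cof} and Proposition \ref{prop:fib}, $P$ is a level fibrant replacement for $X$, $Y$ and $X \barsmash Y$, and the fibers $(PX)_a$ and $(PY)_b$ are freely $h$-cofibrant. By \eqref{eq:bc} and \eqref{eq:Pmon},
\[ \pi_{n,a}(X) \cong \pi_n((PX)_a), \qquad \pi_{n,(a,b)}(X \barsmash Y) \cong \pi_n\bigl((PX)_a \sma (PY)_b\bigr). \]
So we may assume that $X$ and $Y$ are ordinary. Then
\[ QX \sma QY \longrightarrow X \sma QY \longrightarrow X \sma Y \]
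are level equivalences by Lemma \ref{lem:flat}. Finally, smashing with an ordinary $\bI$-cell spectrum preserves $\pi_*$-isomorphisms between ordinary $\bI$-cell spectra, by \cite[Prop 12.3]{mmss}. (These spectra are weak Hausdorff, as that reference requires.)
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:intro_conv}]
A fibrant spectrum is level $h$-fibrant, and Proposition \ref{prop:exists} gives the converse for cofibrant spectra. The spectrum $QX$ is freely $h$-cofibrant, so (1) and (2) follow from Lemma \ref{lem:cof}, Proposition \ref{prop:fib} and \eqref{eq:Pmon}. In (3)--(5), cofibrancy is Lemma \ref{lem:cof}, fibrancy is Proposition \ref{prop:fib}, and the claims about equivalences are Proposition \ref{prop:derived}.

Now read ``fibrant'' as ``level $h$-fibrant.'' Statements (1)--(3) do not change, since the spectra they call fibrant are cofibrant. Statement (4) holds because $h$-fibrations pull back, and because Proposition \ref{prop:derived} covers all level $q$-fibrant spectra. The last clause of (5) was proved just before Example \ref{ex:counter}.
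\end{proof}

\subsection{Weak Hausdorff total spaces}\label{sec:cgwh}

It remains to pass to (CGWH). Weak Hausdorff spaces are closed under limits, retracts, path spaces, pushouts along closed inclusions, and transfinite compositions of closed inclusions \cite[App.~A]{lewis}, \cite[\S 2.4]{hovey}. Their sections are always closed inclusions. So on weak Hausdorff spectra, the functors $f^*$, $f_!$, $P$, $Q$, $R$ and all of our cell attachments agree in the two conventions. The stable equivalences therefore agree, and the proof of Theorem \ref{thm:model} applies without change.

If the cells of the inputs in Lemma \ref{lem:cof} are weak Hausdorff, then so are the cells of the outputs. In particular, the (CG) smash product of two spectra that are freely cofibrant in (CGWH) is weak Hausdorff, and so is also their (CGWH) smash product. Every construction in the statement of Theorem \ref{thm:intro_conv} is thus the same in both conventions, and the (CGWH) theorem follows from the (CG) one.

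\end{document}
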